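# Gaussian Fluctuations of Optimal Embeddings with Log-Concave Conditioning

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cheapest packing of a randomly weighted complete graph by copies of a fixed graph $G$ has a cost of known order, but the size and law of its fluctuations have remained open. We prove that this cost is asymptotically normal for every graph or hypergraph $G$ and any diverging number of copies. We also find the order of its variance and show that its standardized density converges uniformly. These results follow from a Gaussian approximation for the cheapest copy of any bounded-degree pattern with large edge orbits, together with a combinatorial condition that is necessary and sufficient for the approximating Gaussian to be nondegenerate. The proof needs no formula for the optimum and no decay of correlations. It combines a Stein-type covariance identity with the log-concavity of the weights given the optimal solution.

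## 1. Introduction

Minimum-weight problems on the complete graph are standard models in probabilistic combinatorics, operations research, and statistical physics. One places i.i.d. weights $\xi_e\ge0$ on the edges of $K_n$, chooses a pattern $H=H_n$, and studies

$$
M=\min_{H'\cong H}\ \sum_{e\in H'}\xi_e . \tag{1}
$$

A perfect matching or a Hamilton cycle gives the mean-field matching or traveling salesman problem [1, 22]. A spanning collection of vertex-disjoint copies of a fixed graph $G$ gives the minimum-weight *$G$-factor* [10].

The order of $\mathbb EM$ can now be found in wide generality [11]. Much less is known about the distribution of $M$, which Federico and Larsson Danielsson [10] pose as a basic question for such minima. Write $|B|$ and $v(B)$ for the numbers of edges and vertices of $B$, and let $d=\max_{B\subseteq G}|B|/(v(B)-1)$. For uniform or exponential weights and $G$ containing a cycle, they show that the cheapest $G$-factor has cost of order $n^{1-1/d}$ and that

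$$
|M-\operatorname{median}(M)|=O_{\mathbb P}\big(n^{\frac34(1-1/d)}\big). \tag{2}
$$

This leaves open both the true scale of the fluctuations and their limit law.

We determine both for every $G$. In particular, our main theorems imply that, for any fixed graph or uniform hypergraph $G$ with an edge,

$$
\operatorname{Var}M\asymp n^{1-2/d}\qquad\text{and}\qquad \sup_{t\in\mathbb R}|f_n(t)-\varphi(t)|\to0, \tag{3}
$$

where $f_n$ is the density of $(M-\mathbb EM)/\sqrt{\operatorname{Var}M}$ and $\varphi$ is the standard normal density. The graph $G$ may be a tree, unbalanced, or disconnected.

Earlier central limit theorems in this area depend on a detailed description of the optimizer. Janson's theorem for the minimum spanning tree [17] uses the greedy algorithm. The theorems of Cao [6] and Jing, Lam, and Sen [18] use local approximations of the optimal solution on sparse graphs. Mordant's recent theorem [19] treats the assignment problem, a linear program. No such description is available for general $G$. Indeed, even the convergence of $n^{1/d-1}M$ is stated as a conjecture in [10].

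We use symmetry instead. All copies of $H$ are equivalent under relabeling, so we may condition on which one is optimal. This restricts the weights to a convex cone, where their law is log-concave. Log-concavity forces local statistics of the optimizer to concentrate, and that concentration removes every non-Gaussian term from the orthogonal expansion of $M$.

Sec. 2 fixes the model, and Sec. 3 proves the Gaussian approximation. Sec. 4 characterizes when it is nondegenerate. Sec. 5 applies both results to factors, partial packings, and connected spanning patterns, and Sec. 6 discusses related work and what remains open.

## 2. Defining the Embedding Problem

Fix $k\ge2$. From now on, "graph" means $k$-uniform hypergraph, $K_n$ is the complete one on $[n]$, and $n$ ranges over any infinite set of integers.

**Assumption $(\rho,\Delta)$.** *The weights $(\xi_e)_{e\in K_n}$ are i.i.d. with a nonincreasing log-concave density $\rho$ on $[0,\infty)$ satisfying $\rho(0)=\rho(0+)=1$. The pattern $H\subseteq K_n$ has $r=r_n\to\infty$ edges and maximum degree at most $\Delta$. Every orbit of its edges under $\operatorname{Aut}(H)$ has at least $r/\Delta$ elements.*

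Uniform and exponential weights both qualify, and $H$ need not be spanning. The weight of a typical edge of the optimizer will have order $w$, where

$$
w(D)=\max\Big\{\big(r/n^{v(B)}\big)^{1/|B|}: B\subseteq H\text{ connected},\ 1\le|B|\le D\Big\},\qquad w=w(r). \tag{4}
$$

Since $r\le\Delta n$ and $|B|\le\Delta(v(B)-1)$, we have $w\le\Delta n^{-1/\Delta}\to0$.

### 2.1. Notation

Constants $c,C>0$ may depend on fixed objects but never on $n$, and all estimates are for large $n$. We write $F$ for the almost surely unique minimizer in (1), $x(B)=\sum_{e\in B}x_e$, and $y_e=\xi_e/w$.

Let $p$ be the density of $y_e$. A log-concave density has a nondecreasing hazard rate, so $\rho\ge\frac12$ on $[0,\frac12]$. Hence, for each fixed $L$,

$$
w\,\mathbb P(y_e>t)\le p(t)\le w\ \text{ for } t\ge 0,\qquad p\ge w/2\ \text{ and }\ |p'|\le3wp\ \text{ a.e. on }[0,L]. \tag{5}
$$

For a graph $B$, possibly with isolated vertices, put $N(B)=n^{v(B)}w^{|B|}$. Then $N(B\cup B')N(B\cap B')=N(B)N(B')$. By (4), $N(B)\ge r$ for every connected $B\subseteq H$ with an edge.

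We will often use the envelope

$$
h(t)=w+(1+t)^{-2},\qquad h\le2,\qquad \mathbb Eh(y_e)\le2w .
$$

It gives the following *overlap rule*. A sum over tuples of injections of fixed graphs into $K_n$ splits into boundedly many overlap patterns. Suppose that, for a pattern with union $\Gamma$, each summand is at most $C\prod_{e\in\Gamma}h(y_e)$ in absolute value. Then that pattern contributes at most $CN(\Gamma)$ to the expectation.

### 2.2. Conditioning on the optimizer

Let $\mu$ be the law of $y$ conditioned on the convex cone

$$
\mathcal K=\{x\in[0,\infty)^{K_n}:x(H)\le x(H')\text{ for all }H'\cong H\}.
$$

**Lemma 1** (Log-concavity at the optimum). *The law $\mu$ is log-concave. If $g(x,H')$ is unchanged when both arguments are relabeled by the same permutation of $[n]$, then $g(y,F)$ has the law of $g(x,H)$ for $x\sim\mu$. In particular, $M$ has a log-concave density.*

*Proof.* The law $\mu$ is a log-concave product measure restricted to a convex set. Given $F=\pi H$, the law of $y$ is the image of $\mu$ under the permutation $\pi$. Finally, $M/w$ has the law of the linear functional $x(H)$, and linear images preserve log-concavity [20]. ∎

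**Proposition 1** (Size of the optimum). *Under Assumption $(\rho,\Delta)$,*

$$
\mathbb EM\asymp rw\qquad\text{and}\qquad\mathbb E\sum_{e\in F}y_e^4\le Cr .
$$

*Proof.* For an edge set $S$, let $\operatorname{emb}(S)$ count the injections of $V(S)$ into $[n]$ that map $S$ into $H$. If $S$ is connected, exposing its edges in a connected order gives

$$
\operatorname{emb}(S)\le r(k!\Delta)^{|S|}. \tag{6}
$$

Apply (6) and (4) to each component of a general $S$. This shows that a uniformly random copy of $H$ contains $S$ with probability at most $\operatorname{emb}(S)(3/n)^{v(S)}\le(Cw)^{|S|}$.

Frankston, Kahn, Narayanan, and Park [11, Thm. 1.7] prove the following. If a uniformly random member of a family of $r$-sets contains each set $S$ with probability at most $q^{|S|}$, then its minimum weight under i.i.d. uniform weights has mean at most $Crq$. So the optimizer $F_u$ for uniform weights $u_e$ satisfies $\mathbb Eu(F_u)\le Crw$.

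Write $\xi_e=Q(u_e)$, where the quantile function $Q$ is convex and $Q(0)=0$. Then $Q(u_e)/u_e$ is nondecreasing in $u_e$, while $\mathbf 1\{e\in F_u\}$ is nonincreasing. Chebyshev's association inequality for the density $2u$ on $[0,1]$ gives

$$
\mathbb EM\le\mathbb E\xi(F_u)\le2\,\mathbb E[\xi_e]\,\mathbb Eu(F_u)\le Crw .
$$

Put $m=\mathbb EM/(rw)$. Since $\mu$ is $\operatorname{Aut}(H)$-invariant, $\mathbb E_\mu x_e\le\Delta m\le C$ for each $e\in H$. The fourth moment of a nonnegative log-concave variable is at most a universal multiple of the fourth power of its mean [4]. This proves the second claim.

For the lower bound, let $B\subseteq H$ be connected, and let $b$ range over copies of $B$. The images of $B$ under $\operatorname{Aut}(H)$ cover an edge orbit, so there are at least $r/(\Delta|B|)$ of them. Markov's inequality and the bound $p\le w$ give, respectively,

$$
\mathbb E\,\#\{b\subseteq F:y(b)\le2\Delta m|B|\}\ge\frac r{2\Delta|B|},\qquad
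\mathbb E\,\#\{b\subseteq K_n:y(b)\le t\}\le\frac{N(B)\,t^{|B|}}{|B|!}. \tag{7}
$$

For a maximizer in (4) we have $N(B)=r$. Hence $(6\Delta m)^{|B|}\ge1/(2\Delta|B|)$, and so $m\ge c$. ∎

## 3. Gaussian Approximation with Log-Concave Conditioning

Our first main result shows that the optimum is Gaussian on the scale $w\sqrt r\asymp\mathbb EM/\sqrt r$. Here $\mathcal W_2$ denotes the quadratic Wasserstein distance.

**Theorem 1** (Gaussian approximation of the optimum). *Under Assumption $(\rho,\Delta)$, the variable $X=(M-\mathbb EM)/(w\sqrt r)$ satisfies $\operatorname{Var}X\le C$ and*

$$
\mathcal W_2\big(X,\mathcal N(0,\operatorname{Var}X)\big)\to0 .
$$

The theorem does not require the mean or variance to converge after scaling. It also allows $\operatorname{Var}X\to0$, and Sec. 4 determines exactly when this happens.

### 3.1. Proof of Thm. 1: Gaussian approximation of the optimum

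A *shape* is a fixed finite graph $A$ with at least one edge and no isolated vertices. A *test function* is a fixed bounded measurable $\psi:[0,\infty)\to\mathbb R$ with compact support. Its centered version $\bar\psi=\psi-\mathbb E\psi(y_e)$ satisfies $|\bar\psi|\le Ch$. A *statistic of shape $A$* is

$$
U=N(A)^{-1/2}\sum_{\iota}\prod_{a\in A}\bar\psi_a(y_{\iota a}), \tag{8}
$$

where each $\psi_a$ is a test function and $\iota$ runs over the injections $V(A)\to[n]$. For each edge $a\in A$, define

$$
\Phi_a(A)=\min\{N(B):a\in B\subseteq A\}.
$$

It suffices to prove the theorem along a further subsequence of any given subsequence. We therefore assume that $\Phi_a(A)/r$ converges in $[0,\infty]$ for every pair $(A,a)$. Call $A$ *critical* if this limit lies in $(0,\infty)$ for every $a\in A$.

We need four lemmas. The first, proved in App. A, reduces $X$ to finitely many statistics.

**Lemma 2** (Finitely many shapes suffice). *We have $\operatorname{Var}X\le C$. For each $\varepsilon>0$, there are a finite set $\mathcal S$ of shapes and random variables $(X_A)_{A\in\mathcal S}$ with*

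$$
\Big\|X-\sum_{A\in\mathcal S}X_A\Big\|_2\le\varepsilon\qquad\text{and}\qquad\mathbb EX_A^2=\mathbb E[XX_A].
$$

*Each $X_A$ is a linear combination, with bounded coefficients, of a fixed finite list of statistics of shape $A$.*

The second, proved in App. B, shows that connected critical statistics are jointly Gaussian in the limit.

**Lemma 3** (Moments of critical statistics).

1. *Each component $A'$ of a critical shape is critical and has $N(A')\asymp r$.*
2. *If $\Gamma$ is a union of boundedly many copies of fixed connected critical shapes and has $j$ components, then $N(\Gamma)\le Cr^j$.*
3. *Every statistic of critical shape is bounded in each $L^q$, $q<\infty$. The joint cumulant of $q$ statistics of connected critical shapes is $O(r^{1-q/2})$.*

The third, proved in Sec. 3.2, is the central step. It says that local statistics of the optimizer are asymptotically deterministic.

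**Lemma 4** (Concentration at the optimum). *Let $A$ be connected and critical, and fix $a_0\in A$ and $L>0$. Let $(q_a)_{a\in A}$ be functions, possibly depending on $n$, that are $C$-Lipschitz, constant on $[L,\infty)$, and bounded in absolute value by $Ch$. Then*

$$
\Lambda=\frac1r\sum_\iota\mathbf 1\{\iota a_0\in F\}\prod_{a\in A}q_a(y_{\iota a})
$$

*satisfies $\|\Lambda-\mathbb E\Lambda\|_{4/3}\to0$.*

The fourth, proved in App. C, uses this concentration to discard all remaining shapes.

**Lemma 5** (Only connected critical shapes contribute). *If $U$ is a statistic whose shape is disconnected or not critical, then $\mathbb E[XU]\to0$.*

To conclude, fix $\varepsilon>0$ and apply Lem. 2. By Lem. 5, $\mathbb EX_A^2=\mathbb E[XX_A]\to0$ unless $A$ is connected and critical. Let $Y$ be the sum of the $X_A$ over connected critical $A\in\mathcal S$, so that $\|X-Y\|_2\le\varepsilon+o(1)$.

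The variable $Y$ is centered with bounded variance. By Lem. 3, its cumulants of order at least three tend to zero. The method of moments, applied along subsequences on which $\operatorname{Var}Y$ converges, gives $\mathcal W_2(Y,\mathcal N(0,\operatorname{Var}Y))\to0$. Therefore

$$
\mathcal W_2\big(X,\mathcal N(0,\operatorname{Var}X)\big)\le2\varepsilon+o(1).
$$

Letting $\varepsilon\to0$ completes the proof. ∎

### 3.2. Proof of Lem. 4: Concentration at the optimum

We compare $\Lambda$ with a strictly convex function that does not involve the optimizer. Put

$$
Q_\iota(x)=\prod_{a\in A}q_a(x_{\iota a}),\qquad P_\iota(x)=\prod_{a\in A}h(x_{\iota a}),\qquad V=\sum_\iota P_\iota .
$$

Only injections whose images share an edge give correlated terms. The overlap rule and Lem. 3 thus yield $\mathbb EV\le Cr$ and $\operatorname{Var}V\le Cr$. As $|\Lambda|\le CV/r$, the variable $\Lambda$ is bounded in $L^2$.

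**A deterministic inequality.** Fix weight vectors $x,x'$ with midpoint $z$. For each $\iota$, let $T_\iota$ be the set of $a\in A$ with $\min(x_{\iota a},x'_{\iota a})\le L$. Define

$$
\tau_\iota=\max_{a\in T_\iota}\min\big(1,|x_{\iota a}-x'_{\iota a}|\big),\qquad s_\iota=P_\iota(x)+P_\iota(x'),
$$

with $\tau_\iota=0$ if $T_\iota$ is empty. We claim that

$$
|Q_\iota(x)-Q_\iota(x')|\le C\tau_\iota s_\iota\qquad\text{and}\qquad s_\iota-2P_\iota(z)\ge c\,\tau_\iota^2s_\iota . \tag{9}
$$

If $\tau_\iota=1$, the first bound follows from $|Q_\iota|\le CP_\iota$. If $\tau_\iota<1$, the factors outside $T_\iota$ agree at $x$ and $x'$. The factors in $T_\iota$ have arguments in $[0,L+1]$, where $h\ge(L+2)^{-2}$, and each changes by at most $C\tau_\iota$. Telescoping proves the first bound.

For the second, direct differentiation gives $(\log h)''(t)\ge\frac12(1+t)^{-6}$. So $\log h$ is convex, and it is uniformly strictly convex on $[0,L+1]$. Hence

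$$
2P_\iota(z)\le2\sqrt{P_\iota(x)P_\iota(x')}\,\exp(-c\tau_\iota^2)\le s_\iota\exp(-c\tau_\iota^2),
$$

which proves (9).

Let $\Lambda(x)$ denote the statistic evaluated with $H$ in place of $F$. Summing (9) and applying Cauchy–Schwarz gives

$$
|\Lambda(x)-\Lambda(x')|^2\le\frac C{r^2}\big(V(x)+V(x')\big)\big(V(x)+V(x')-2V(z)\big). \tag{10}
$$

**A midpoint argument.** Fix $\eta\in(0,\frac12]$, and suppose that $\mathbb P(\Lambda\le\lambda)\ge\eta$ and $\mathbb P(\Lambda\ge\lambda')\ge\eta$ for some $\lambda<\lambda'$. Choose $t=C\sqrt{r/\eta}$ with $\mathbb P(|V-\mathbb EV|>t)\le\eta/3$. By Lem. 1, the pair $(\Lambda,V)$ has the same law under $\mu$ as under $\mathbb P$. So each of the closed sets

$$
\mathcal A=\{x\in\mathcal K:\Lambda\le\lambda,\ V\le\mathbb EV+t\},\qquad
\mathcal A'=\{x\in\mathcal K:\Lambda\ge\lambda',\ V\le\mathbb EV+t\}
$$

has $\mu$-measure at least $2\eta/3$. Log-concavity [20] gives

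$$
\mu\big(\tfrac12(\mathcal A+\mathcal A')\big)\ge\sqrt{\mu(\mathcal A)\mu(\mathcal A')}\ge2\eta/3 .
$$

Consequently, some $x\in\mathcal A$ and $x'\in\mathcal A'$ have a midpoint $z$ with $V(z)\ge\mathbb EV-t$. By (10),

$$
(\lambda'-\lambda)^2\le Cr^{-2}(r+t)t\le C_\eta r^{-1/2}.
$$

Thus $\Lambda$ minus its median tends to zero in probability. Boundedness in $L^2$ upgrades this to the stated convergence. ∎

## 4. Sharp Variance Order and Local Limits

The approximation in Thm. 1 is nondegenerate precisely when a subgraph of bounded size attains the maximum in (4) up to a constant factor.

**Theorem 2** (Nondegeneracy criterion). *Suppose Assumption $(\rho,\Delta)$ holds.*

*(a) If $\liminf_n w(D)/w>0$ for some fixed $D$, then $\operatorname{Var}M\asymp rw^2$. Moreover, the density $f_n$ of $(M-\mathbb EM)/\sqrt{\operatorname{Var}M}$ satisfies*

$$
\sup_{t\in\mathbb R}\exp(s|t|)\,|f_n(t)-\varphi(t)|\to0\qquad\text{for every }s\ge0 .
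$$

*(b) If $w(D)/w\to0$ for every fixed $D$, then $\operatorname{Var}M=o(rw^2)$.*

If the hypothesis of (a) fails, a diagonal argument produces a subsequence satisfying that of (b). The hypothesis of (a) is therefore necessary as well as sufficient for $\operatorname{Var}M\asymp rw^2$.

### 4.1. Proof of Thm. 2: Nondegeneracy criterion

Both parts use the identity $\partial X/\partial y_e=r^{-1/2}\mathbf 1\{e\in F\}$, which holds almost everywhere.

**Part (a).** Passing to a subsequence, we may fix a connected shape $B$ that embeds in $H$ and has $N(B)\le Cr$. All connected subgraphs of $B$ with an edge have $N\ge r$, so $B$ is critical.

By (7), there are fixed $L,\delta>0$ such that the expected number of copies $b\subseteq F$ of $B$ with $\delta\le y(b)\le L$ is at least $cr$. Let $\zeta(t)=\min(1,(L+1-t)_+)$, and define

$$
u_e=y_e\sum_{b\ni e}\zeta(y(b)),\qquad
T=-\sum_e\Big(\frac{\partial u_e}{\partial y_e}+u_e\frac{p'(y_e)}{p(y_e)}\Big),
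$$

where $b$ ranges over the copies of $B$ in $K_n$. Each $u_e$ vanishes at $y_e=0$ and for $y_e\ge L+1$. Integration by parts gives

$$
\mathbb E[XT]=r^{-1/2}\,\mathbb E\sum_{e\in F}u_e\ge r^{-1/2}\,\mathbb E\sum_{b\subseteq F}y(b)\zeta(y(b))\ge c\sqrt r .
$$

By (5), $T$ is a sum over $b$ of bounded functions of the weights on $b$. Each of these vanishes unless all those weights are at most $L+1$. The overlap rule and Lem. 3 give $\operatorname{Var}T\le Cr$, so Cauchy–Schwarz yields $\operatorname{Var}X\ge c$.

Thm. 1 now implies that the standardized optimum converges in law to $\mathcal N(0,1)$. Its densities are log-concave by Lem. 1. For log-concave densities, convergence in law to $\varphi$ implies uniform convergence with every weight $\exp(s|t|)$ [9, Prop. 2]. This proves (a).

**Part (b).** Pass to a subsequence as in Sec. 3.1. By Lems. 2 and 5, it suffices to show that $\mathbb E[XU]\to0$ when $U$ has a connected critical shape $A$. By (13) and the reduction preceding it in App. C, it suffices in turn to show that

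$$
\frac1r\sum_{\iota:\,\iota a_0\in H}\mathbb E_\mu\prod_{a:\,\iota a\notin H}h(x_{\iota a})\to0 \tag{11}
$$

for a fixed $a_0\in A$.

Under $\mu$, given the weights on $H$, the other weights are independent variables conditioned on an increasing event. Since $h$ is decreasing, Harris's inequality [5, Thm. 2.15] bounds each expectation in (11) by $(2w)^{\#\{a:\,\iota a\notin H\}}$. Grouping the injections by $S=\{a:\iota a\in H\}$ bounds the left side of (11) by

$$
C\,\frac{N(A)}r\sum_{a_0\in S\subseteq A}\frac{\operatorname{emb}(S)}{N(S)} .
$$

Here $N(A)\asymp r$. If $\operatorname{emb}(S)>0$, then (6) and (4) show that each component $S'$ of $S$ satisfies

$$
\frac{\operatorname{emb}(S')}{N(S')}\le\frac{Cr}{N(S')}\le C\,\frac{w(|A|)}w\to0 .
$$

Multiplying over components proves (11). ∎

## 5. Application: Factors, Packings, and Spanning Patterns

We first establish (3), together with its extension to partial packings.

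**Corollary 1** (Packings by an arbitrary graph). *Fix any graph $G$ with an edge, and let $s=s_n\to\infty$ satisfy $s\,v(G)\le n$. For weights as in Assumption $(\rho,\Delta)$, let $M$ be the minimum weight of $s$ vertex-disjoint copies of $G$. Then*

$$
\mathbb EM\asymp s\omega\quad\text{and}\quad\operatorname{Var}M\asymp s\omega^2,\qquad\text{where }\ \omega=\max_{B}\big(s/n^{v(B)}\big)^{1/|B|}
$$

*and $B$ ranges over the connected subgraphs of $G$ with an edge. The standardized density of $M$ converges to $\varphi$ as in Thm. 2(a). If $s\asymp n$, then $\omega\asymp n^{-1/d}$.*

*Proof.* The pattern has $r=s|G|$ edges, and each edge orbit has at least $s$ elements. So the assumption holds with $\Delta=|G|$. Every connected subgraph has at most $|G|$ edges, whence $w=w(|G|)\asymp\omega$. Now apply Prop. 1 and Thm. 2(a). ∎

For factors, this replaces the exponent $\frac34(1-\frac1d)$ in (2) by the sharp exponent $\frac12-\frac1d$. For instance, every tree factor with $k=2$ has Gaussian fluctuations of order $n^{-1/2}$. The same theorems apply when the components of $H$ grow.

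**Corollary 2** (Patterns with growing components). *For weights as in Assumption $(\rho,\Delta)$, the conclusions of Thm. 2(a) hold for the following spanning patterns.*

1. *A loose Hamilton cycle, in which consecutive edges share one vertex. Here $\operatorname{Var}M\asymp n^{3-2k}$.*
2. *For $k=2$, a cycle with the same fixed rooted tree attached at every vertex. Here $\operatorname{Var}M\asymp n^{-1}$.*
3. *For $k=2$, a factor of cycles of length $\ell_n\ge c\log n$. Here $\operatorname{Var}M\asymp n^{-1}$.*

*In contrast, Thm. 2(b) applies to the square of a Hamilton cycle, and to factors of cycles whose length satisfies $\ell_n\to\infty$ and $\ell_n=o(\log n)$.*

*Proof.* Each pattern has $r\asymp n$, and rotations and permutations of components give edge orbits of size at least $cn$. In cases 1–3, a connected subgraph either has $v(B)=(k-1)|B|+1$, or has $v(B)=(k-1)|B|$ and $|B|\ge c\log n$. Thus $w\asymp n^{1-k}\asymp w(1)$.

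For a factor of $\ell_n$-cycles with $\ell_n\to\infty$, we have $w=n^{-1+1/\ell_n}$, while $w(D)=n^{-1}$ for large $n$. For the squared cycle, taking $B=H$ gives $w\ge n^{-1/2}$. Its subgraphs of bounded size have $|B|\le2v(B)-3$, so $w(D)=o(n^{-1/2})$. ∎

## 6. Discussion and Related Work

We have shown that the cheapest copy of a bounded-degree pattern with large edge orbits is Gaussian on the scale $\mathbb EM/\sqrt r$, and we have identified when this is its true scale. This gives the limit law of the minimum-weight $G$-factor for every $G$.

The closest earlier work on factors is [10]. For a single copy of a fixed graph, Frieze, Pegden, and Sorkin [13] obtain non-Gaussian limits, so the condition $s\to\infty$ in Cor. 1 cannot be dropped. Besides the results cited in Sec. 1, a central limit theorem is known for the minimum spanning arborescence [3]. Mordant's theorem for bipartite assignment [19] identifies the limiting variance, which our method does not.

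Several ingredients are classical.

- The expansion by shapes, and the distinction between connected and disconnected shapes, follow Janson [16].
- The covariance identity (12) is the one underlying Stein's method and the zero-bias transformation [14, 21].
- The midpoint step in Sec. 3.2 adapts the proof by Arias-de-Reyna, Ball, and Villa [2] of the Gromov–Milman concentration theorem [15].
- The variance lower bound perturbs the weights, as in Chatterjee [7].

Thm. 2 is similar in spirit to Friedgut's local characterization of coarse thresholds [12], and log-concavity has recently been applied to spin glass free energies by Chen, Ho, and Issa [8]. The step we believe to be new is Lem. 4, together with its use to eliminate disconnected shapes.

Three questions remain open here. Our argument gives no rate of convergence and does not show that the scaled mean or variance has a limit. It does not identify the smaller fluctuations in the regime of Thm. 2(b). Finally, it does not cover patterns with small edge orbits, such as a general spanning tree, because the fourth-moment bound in Prop. 1 uses the orbit assumption.

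## Appendix A. Proof of Lem. 2: Finitely many shapes suffice

**A one-dimensional bound.** If $Y\ge0$ has a nonincreasing log-concave density and $\theta\ge0$, then

$$
\operatorname{Var}\min(Y,\theta)\le96\,\mathbb E[Y^2\mathbf 1\{Y<\theta\}]. \tag{A}
$$

To see this, scale the density to equal $1$ at the origin. It then lies in $[\frac12,1]$ on $[0,\frac12]$, and $\mathbb P(Y>t)\le\exp(-t)$. For $\theta\le\frac12$, the variance is at most $\mathbb E(\theta-Y)_+^2\le\theta^3/3$, while the expectation in (A) is at least $\theta^3/6$. For $\theta>\frac12$, the variance is at most $2$, while the expectation is at least $1/48$.

**Truncating the degree.** As a function of $y_e$ alone, $M/w$ is a constant plus $\min(y_e,\theta_e)$. Here $\theta_e\ge0$ depends only on the other weights, and $e\in F$ exactly when $y_e<\theta_e$, almost surely.

Let $X=\sum_SX^S$ be the Hoeffding decomposition over nonempty edge sets $S$, and let $\operatorname{Var}_e$ denote variance in the coordinate $y_e$. By (A) and Prop. 1,

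$$
\sum_S|S|\,\|X^S\|_2^2=\sum_e\mathbb E\operatorname{Var}_eX\le\frac{96}r\,\mathbb E\sum_{e\in F}y_e^2\le C .
$$

Hence $\operatorname{Var}X\le C$, and the terms with $|S|>D$ have total squared norm at most $C/D$.

**Discretizing the weights.** For an integer $J$, split $[0,J)$ into intervals $I_1,\dots,I_{J^2}$ of length $1/J$, and put $I_0=[J,\infty)$. Let $\mathcal B$ record the interval containing each $y_e$. The weights remain independent given $\mathcal B$.

On a bounded interval, the conditional variance of $\min(y_e,\theta_e)$ is at most $J^{-2}$ times the conditional probability that $y_e<\theta_e$. On $I_0$ we apply (A) to $y_e-J$. The conditional Efron–Stein inequality [5, Thm. 3.1] and Prop. 1 give

$$
\|X-\mathbb E[X\mid\mathcal B]\|_2^2\le J^{-2}+\frac{96}r\,\mathbb E\sum_{e\in F}y_e^2\mathbf 1\{y_e\ge J\}\le CJ^{-2}.
$$

Let $\mathcal S$ contain one shape of each isomorphism type with at most $D$ edges, and set $X_A=\sum_{S\cong A}\mathbb E[X^S\mid\mathcal B]$. Taking $D$ and $J$ large gives the required approximation. Each $X_A$ is an orthogonal projection of $X$, so $\mathbb EX_A^2=\mathbb E[XX_A]$.

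**Bounding the coefficients.** Since $X$ is invariant under relabeling, a single kernel $g$ satisfies $\mathbb E[X^{\iota A}\mid\mathcal B]=g((y_{\iota a})_{a\in A})$ for all $\iota$. Expand it as

$$
g=\sum_{\mathbf j}\beta_{\mathbf j}\prod_{a\in A}\bar{\mathbf 1}_{I_{j_a}},\qquad 1\le j_a\le J^2 .
$$

Thus $X_A$ is a combination of statistics of shape $A$, with coefficients $N(A)^{1/2}\beta_{\mathbf j}/|\operatorname{Aut}A|$. For any numbers $(\gamma_j)$, (5) implies

$$
\operatorname{Var}\sum_{j\ge1}\gamma_j\mathbf 1_{I_j}(y_e)\ge\mathbb P(y_e\in I_0)\sum_{j\ge1}\gamma_j^2\,\mathbb P(y_e\in I_j)\ge cw\sum_{j\ge1}\gamma_j^2 .
$$

Taking tensor products and summing over the copies of $A$ gives $\mathbb EX_A^2\ge cN(A)\sum_{\mathbf j}\beta_{\mathbf j}^2$. Since $\mathbb EX_A^2\le C$, the coefficients are bounded. ∎

## Appendix B. Proof of Lem. 3: Moments of critical statistics

Let $A$ be critical. Every subgraph $B\subseteq A$ with at least one vertex has $N(B)\ge cr$. This holds by definition if $B$ has an edge, and because $n\ge r/\Delta$ otherwise.

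A minimizer $B_a$ in the definition of $\Phi_a(A)$ has $N(B_a)\le Cr$. It is connected for large $n$, since two components would give $N(B_a)\ge(cr)^2$. So the components of $A$ are critical.

Suppose that $B$ is a copy of a subgraph of a critical shape, that $N(B)\le Cr$, and that $B$ shares a vertex with a graph $\Gamma$. Then

$$
N(\Gamma\cup B)=\frac{N(\Gamma)N(B)}{N(\Gamma\cap B)}\le CN(\Gamma).
$$

By induction, every connected union of boundedly many such graphs has $N\le Cr$. Each component of $A$ is a connected union of the graphs $B_a$, which proves claim 1. Applying the same induction to each component of $\Gamma$ proves claim 2.

For claim 3, suppose $A$ has $t$ components, so that $N(A)\asymp r^t$. For even $q$, expand $\mathbb EU^q$ over $q$ injections. Their images consist of $qt$ connected pieces. By centering, a term vanishes if some piece meets no other piece. The union in any remaining term has at most $qt/2$ components. Claim 2 and the overlap rule give $\mathbb EU^q\le C$.

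For connected shapes, a joint cumulant of $q$ of the products in (8) vanishes unless their union $\Gamma$ is connected. In that case, the moment–cumulant formula bounds it by $Cw^{|\Gamma|}$. Each overlap pattern therefore contributes at most $Cr^{-q/2}N(\Gamma)\le Cr^{1-q/2}$. ∎

## Appendix C. Proof of Lem. 5: Only connected critical shapes contribute

**Reduction to Lipschitz test functions.** Two summands in (8) are orthogonal unless their images have the same edge set. Hence

$$
\mathbb EU^2\le v(A)!\prod_{a\in A}\int_0^\infty\psi_a^2 .
$$

By multilinearity, $L^2$ approximation, and $\operatorname{Var}X\le C$, we may assume that every $\psi_a$ is Lipschitz.

**A covariance identity.** Choose $a_0\in A$, and define $\chi(t)=p(t)^{-1}\int_t^\infty\bar\psi_{a_0}\,p$ wherever $p(t)>0$. For Lipschitz $g$, Fubini's theorem gives

$$
\mathbb E[g(y_e)\bar\psi_{a_0}(y_e)]=\mathbb E[g'(y_e)\chi(y_e)]. \tag{12}
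$$

Monotonicity of $p$ and (5) give $|\chi|\le2\int|\psi_{a_0}|$. Also $\chi'=-\bar\psi_{a_0}-\chi p'/p$, so $\chi$ is Lipschitz on each fixed bounded interval, uniformly in $n$.

Write $U=\sum_e\bar\psi_{a_0}(y_e)Z_e$, where

$$
Z_e=N(A)^{-1/2}\sum_{\iota:\,\iota a_0=e}\ \prod_{a\ne a_0}\bar\psi_a(y_{\iota a}).
$$

The variable $Z_e$ is independent of $y_e$, and orthogonality gives $\sum_e\mathbb EZ_e^2\le C/w$. Applying (12) in each coordinate yields

$$
\mathbb E[XU]=r^{-1/2}\,\mathbb E\sum_{e\in F}\chi(y_e)Z_e .
$$

Let $\chi_L(t)=\chi(t)\min(1,(L+1-t)_+)$ and $\Lambda_L=r^{-1/2}\sum_{e\in F}\chi_L(y_e)Z_e$. By Cauchy–Schwarz and Prop. 1,

$$
|\mathbb E[XU]-\mathbb E\Lambda_L|
\le C\Big(\frac1r\,\mathbb E\sum_{e\in F}y_e^2\Big)^{1/2}\Big(\sum_e\mathbb E\big[y_e^{-2}\mathbf 1\{y_e>L\}\big]\,\mathbb EZ_e^2\Big)^{1/2}
\le\frac C{\sqrt L}, \tag{13}
$$

with $C$ independent of $L$. These steps apply to every shape. It remains to show that $\mathbb E\Lambda_L\to0$ for each fixed $L$. Below, constants may depend on $L$, and we use $|\chi_L|\le Ch$.

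**Case 1: $\Phi_{a_0}(A)/r\to0$ for some $a_0$.** Let $B$ attain the minimum. Group the injections by their restriction $b$ to $V(B)$, and put

$$
Z_b=N(A)^{-1/2}\sum_{\iota\text{ extending }b}\ \prod_{a\in A\setminus B}\bar\psi_a(y_{\iota a}).
$$

This variable is independent of the weights on $bB$, and orthogonality gives $\mathbb EZ_b^2\le C/N(B)$. Dropping the restriction $e\in F$, we find

$$
\mathbb E|\Lambda_L|\le Cr^{-1/2}\sum_bw^{|B|}\,\mathbb E|Z_b|\le C\sqrt{N(B)/r}\to0 .
$$

**Case 2: $\Phi_{a_0}(A)/r\to\infty$ for some $a_0$.** Expand $\sum_e\mathbb E[\chi_L(y_e)^4Z_e^4]$ over four copies of $A$, each sending $a_0$ to $e$. A term vanishes unless every edge of their union $\Gamma$ lies in at least two copies. In that case, so does every vertex.

For $i=3,4$, let $\Gamma_i$ consist of the vertices and edges of the $i$th copy that lie in at least two earlier copies. A vertex or edge lying in exactly $j\ge2$ copies belongs to exactly $j-2$ of $\Gamma_3,\Gamma_4$. Therefore

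$$
N(A)^4=N(\Gamma)^2N(\Gamma_3)N(\Gamma_4).
$$

Both $\Gamma_3$ and $\Gamma_4$ contain the image of $a_0$, so $N(\Gamma)\le N(A)^2/\Phi_{a_0}(A)$. The overlap rule and Hölder's inequality now give

$$
\mathbb E|\Lambda_L|\le r^{1/4}\Big(\sum_e\mathbb E[\chi_L(y_e)^4Z_e^4]\Big)^{1/4}\le C\big(r/\Phi_{a_0}(A)\big)^{1/4}\to0 .
$$

**Case 3: $A$ is critical with $t\ge2$ components.** Let $A_1$ be the component containing $a_0$, and let $A_2$ be the rest of $A$. Define $Z_e^{(1)}$ and $\Lambda_L^{(1)}$ as above using $A_1$ alone, and let $U^{(2)}$ be the statistic defined by $A_2$. Then

$$
Z_e^{(1)}U^{(2)}=Z_e+R_e,
$$

where $R_e$ sums over the pairs of injections of $A_1$ and $A_2$ whose images intersect. Since $|F|=r$, Cauchy–Schwarz gives

$$
\big(\mathbb E|\Lambda_L-\Lambda_L^{(1)}U^{(2)}|\big)^2\le\sum_e\mathbb E[\chi_L(y_e)^2R_e^2].
$$

Each term on the right involves $2t$ connected pieces and the normalization $N(A)^{-1}\asymp r^{-t}$. The component of their union that contains $e$ has at least four pieces: both copies of $A_1$ and a piece of each copy of $A_2$. By centering, the term vanishes unless every other component has at least two pieces. The union then has at most $t-1$ components, and Lem. 3 bounds the right side by $C/r$.

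Finally, $\Lambda_L^{(1)}$ is $(r/N(A_1))^{1/2}\asymp1$ times a variable of the form in Lem. 4. The statistic $U^{(2)}$ is centered and, by Lem. 3, bounded in $L^4$. Hence

$$
\big|\mathbb E[\Lambda_L^{(1)}U^{(2)}]\big|\le\big\|\Lambda_L^{(1)}-\mathbb E\Lambda_L^{(1)}\big\|_{4/3}\,\|U^{(2)}\|_4\to0 .
$$

These three cases cover every shape that is disconnected or not critical. ∎
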